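\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}

\title{Competitive Control with Convex Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how closely an online controller can match a clairvoyant one when an adversary chooses both the disturbances and the cost functions. In general linear systems, the optimal competitive ratio has so far been determined for quadratic costs which are known in advance. We determine it for convex costs which are revealed online and are restricted only by lower and upper curvature bounds. In every linear time-varying system the optimal ratio is exactly $1+\max_t\rho(P_tY_t)$, where $\rho$ is the spectral radius, $P_t$ solves the control Riccati recursion for the upper bounds, and $Y_t$ solves the filtering Riccati recursion for the lower bounds. A deterministic controller with an $n$-dimensional internal state attains this ratio, and no randomized controller improves on it. We also solve the infinite-horizon problem. Finally, we find the exact optimal ratio with $k$ steps of preview, both for quadratic costs in any linear system and for smoothed online optimization with arbitrary strongly convex costs.
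\end{abstract}

\section{Introduction}

A controller must act before it knows what its environment will do. Classical designs handle this by modeling the environment, as noise in $H_2$ control or as an adversary with limited energy in $H_\infty$ control. Competitive analysis asks instead for a guarantee of the form
$$ALG\le C\cdot OPT$$
on every instance. Here $ALG$ is the cost of the online controller and $OPT$ is the least cost achievable with full knowledge of the future. The smallest such $C$ is the \textit{competitive ratio}. Goel and Hassibi \cite{goel2021competitive} showed how to minimize it in linear-quadratic (LQ) systems. They factor the quadratic form $OPT$, obtain an $H_\infty$ problem of twice the dimension, and locate the optimal ratio by bisection.

This method needs the costs to be quadratic and known from the start. Both requirements are restrictive, since prices and targets change without notice and many penalties are not quadratic. Work on policy regret routinely allows adversarial convex costs \cite{agarwal2019online}, but it compares against a restricted class of policies. With convex costs, $OPT$ is no longer a quadratic form and there is no operator to factor.

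In this paper we show that the optimal competitive ratio can still be computed exactly. Although the adversary may choose a new convex function at every step, it has a very simple optimal strategy. It plays the flattest admissible quadratic for a while, injects one disturbance, and plays the steepest admissible quadratic thereafter. Our main task is to build a controller against which nothing else does better.

\subsection{Contributions of this paper}

Our main result, Theorem \ref{thm-fh}, gives the optimal competitive ratio and an optimal controller for any linear time-varying system with adversarial convex costs. The costs may couple the state and the control and need not be differentiable. We assume neither controllability nor predictions. Corollary \ref{cor-sep} treats causal and strictly causal controllers, and Theorem \ref{thm-ih} treats the infinite horizon. Taking the two curvature bounds equal solves the problem of \cite{goel2021competitive} with unrestricted disturbances, and replaces the bisection by a formula involving two ordinary $n\times n$ Riccati recursions.

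We then consider preview. Theorem \ref{thm-lq-preview} gives the optimal ratio with $k$ steps of preview in any time-varying LQ system. Theorem \ref{thm-convex-preview} allows arbitrary strongly convex state costs, with no upper curvature bound, in the system $x_{t+1}=ax_t+u_t+w_t$. The case $a=1$ is smoothed online convex optimization (SOCO). There the optimal ratio over long horizons is
$$\frac{1+\beta^{2k-1}}{1-\beta^{2k}},\qquad \beta+\beta^{-1}=2+\mu,\quad 0<\beta<1,$$
where $\mu$ is the strong convexity parameter.

\subsection{Related work}

Besides \cite{goel2021competitive}, the closest work is that of Sabag, Lale and Hassibi \cite{sabag2022optimal}. They reduce the infinite-horizon, time-invariant LQ problem to a Nehari problem and express the optimal ratio as an eigenvalue. The quadratic case of Theorem \ref{thm-ih} is thus a different expression for a known quantity. Their result also covers disturbances confined to a subspace; for fixed quadratic costs, our formulas are only upper bounds in that case. Goel et al.\ \cite{goel2023best} combine the optimal LQ ratio with low policy regret. Yu et al.\ \cite{yu2020competitive} bound the competitive ratio of a myopic policy under predictions and delay, and Liu and Seiler \cite{liu2026regret} show that the optimal regret vanishes as the preview grows. All of these results concern quadratic costs known in advance.

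For nonquadratic costs, sharp results have required special dynamics. Goel, Lin, Sun and Wierman \cite{goel2019beyond} proved that the optimal ratio in SOCO is $\frac12(1+\sqrt{1+4/\mu})$, which is the case $k=1$ of the formula above. Shi et al.\ \cite{shi2020online} extended their method to a class of input-disturbed systems, and \cite{zhang2026revisiting,he2026optimal} study smoothed optimization when strong convexity is relaxed to quadratic growth. For uniformly controllable time-varying systems with smooth, strongly convex costs, Lin et al.\ \cite{lin2021perturbation} obtain a ratio $1+O(c^k)$ with $c<1$, provided the preview $k$ is sufficiently long. In networked SOCO, the bounds of \cite{lin2022decentralized} match up to a constant factor in the length of the preview. To our knowledge, no exact ratio was known for convex costs in general linear systems, or for strongly convex SOCO with $k\ge2$.

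Several of our ingredients have precedents. Work functions are standard in competitive analysis \cite{borodin2005online}, and we maintain a quadratic minorant of the work function in the manner of Nesterov's estimate sequences \cite{nesterov2004}. Our minimax step plays the role that Parrott's lemma \cite{parrott1978} plays in proofs of Arveson's distance formula \cite{arveson1975}. An expression of the form $1+\rho(PY)$ gives the optimal level in the robust stabilization problem of Glover and McFarlane \cite{glover1989}. The use of flat costs followed by a steep one in lower bounds comes from \cite{goel2019beyond}, and the averaging of overlapping plans comes from \cite{lin2012online}.

\section{Preliminaries}\label{sec-prelim}

We write $|z|$ for the Euclidean norm, $|z|_M^2=z^*Mz$ for $M\succeq0$, and $\rho$ for the spectral radius. The dynamics are
\begin{equation}\label{dynamics}
x_{t+1}=A_tx_t+B_tu_t+w_t,\qquad x_0=0,
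\end{equation}
with $x_t,w_t\in\R^n$ and $u_t\in\R^m$. We put $F_t=\begin{bmatrix}A_t&B_t\end{bmatrix}$ and write $(x,u)$ for a stacked vector.

For $0\preceq M\preceq L$, let $\cF(M,L)$ be the set of finite, nonnegative functions $\ell$ such that
$$\ell-|\cdot|_M^2\ \text{ is convex},\qquad \big|\sqrt{\ell(z)}-\sqrt{\ell(z')}\big|\le|z-z'|_L\ \text{ for all }z,z'.$$
This class contains every nonnegative $C^2$ function with $M\preceq\frac12\nabla^2\ell\preceq L$, wherever its minimum lies. Indeed, such a function satisfies $0\le\ell(z+sd)\le\ell(z)+s\nabla\ell(z)^*d+s^2|d|_L^2$ for all real $s$. Hence $|\nabla\ell(z)^*d|\le2\sqrt{\ell(z)}\,|d|_L$, and so $\ell(z+d)\le(\sqrt{\ell(z)}+|d|_L)^2$.

The class is closed under finite maxima. Adding two functions adds their bounds, by Minkowski's inequality, and substituting $Gz+w$ for $z$ replaces $(M,L)$ by $(G^*MG,G^*LG)$. By the Cauchy--Schwarz inequality, every $\ell\in\cF(M,L)$ satisfies
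\begin{equation}\label{key}
\frac{\ell(z)}{1+\lambda}\le\ell(z')+\frac{|z-z'|_L^2}{\lambda}\qquad\text{for all }\lambda>0.
\end{equation}

\subsection{Competitive control}

Fix matrices $0\preceq M_t\preceq L_t$ of size $n+m$, where the lower right $m\times m$ block of $M_t$ is positive definite. An \textit{instance} consists of disturbances $w_t$ and costs $\ell_t\in\cF(M_t,L_t)$. The cost of a trajectory is
$$\sum_{t=0}^{T-1}\ell_t(x_t,u_t),$$
and $OPT$ is its infimum over all control sequences. The matrices $A_t,B_t,M_t,L_t$ are known in advance. An \textit{online controller} chooses $u_t$ knowing only $\ell_0,\dots,\ell_t$ and $w_0,\dots,w_{t-1}$. It may be nonlinear. It may also be randomized, in which case $ALG$ denotes its expected cost on a fixed instance. Its competitive ratio is the least $C\ge1$ such that $ALG\le C\cdot OPT$ on all instances.

\begin{problem}[Competitive control with convex costs]\label{prob}
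Find the optimal competitive ratio, that is, the infimum over all online controllers, and find a controller which attains it.
\end{problem}

The costs are \textit{separable} if $\ell_t(x,u)=f_t(x)+g_t(u)$, where $f_t\in\cF(Q_t^-,Q_t^+)$, $g_t\in\cF(R_t^-,R_t^+)$ and $R_t^-\succ0$. In this case we call an online controller \textit{strictly causal}. A \textit{causal} controller also knows $w_t$ and $f_{t+1}$ when it chooses $u_t$. For known quadratic costs these are the two information patterns of \cite{goel2021competitive}. We set $f_T=0$ and $Q_T^\pm=0$.

\subsection{Least squares and convexity}

For $Y\succeq0$, let $E_Y(y)=y^*Y^\dagger y$ if $y$ is in the range of $Y$, and $E_Y(y)=+\infty$ otherwise. The formula for the minimum-norm solution of a linear system says that, for every matrix $G$,
\begin{equation}\label{ls1}
\min\{|b|^2: Gb=y\}=E_{GG^*}(y).
\end{equation}
Applying this to $G=\begin{bmatrix}\sqrt{\alpha}P^{1/2}Y^{1/2}&\sqrt{\lambda}I\end{bmatrix}$, where $P\succeq0$ and $\alpha,\lambda>0$, gives
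\begin{equation}\label{ls2}
\min_y\left\{\frac{E_Y(y)}{\alpha}+\frac{|y\pm\omega|_P^2}{\lambda}\right\}
=\eta^*\big(\lambda I+\alpha P^{1/2}YP^{1/2}\big)^{-1}\eta,\qquad\eta=P^{1/2}\omega.
\end{equation}

We need two facts about convex functions. The first is the \textit{sandwich theorem}, a consequence of hyperplane separation \cite{rockafellar1970}: if a finite concave function on $\R^d$ lies below a finite convex function, then some affine function lies between them. The second is a form of the minimax theorem, which we prove in the appendix.

\begin{lemma}\label{lem-minimax}
Let $\Phi:\R^p\times\R^q\to\R$ be continuous. Suppose that $\Phi(u,\cdot)$ is concave for every $u$, and that for some $\epsilon>0$ the function $\Phi(\cdot,\zeta)-\epsilon|\cdot|^2$ is convex for every $\zeta$. If $\min_u\Phi(u,\zeta)\le c$ for every $\zeta$, then $\sup_\zeta\Phi(\cdot,\zeta)$ has a unique minimizer, and its minimum value is at most $c$.
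\end{lemma}

\section{The Competitive Controller}

Our results are stated in terms of two Riccati recursions. The first runs backwards and uses only the upper bounds. Set $P_T=0$ and define $P_t\succeq0$ by
\begin{equation}\label{P-rec}
|e|_{P_t}^2=\min_\delta\big\{|(e,\delta)|_{L_t}^2+|F_t(e,\delta)|_{P_{t+1}}^2\big\}.
\end{equation}
The second runs forwards and uses only the lower bounds. Set $Y_0=0$ and
\begin{equation}\label{Y-rec}
D_t=\diag(Y_t^{1/2},I_m),\qquad H_t=\diag(I_n,0)+D_tM_tD_t,\qquad Y_{t+1}=F_tD_tH_t^{-1}D_tF_t^*.
\end{equation}
For $\zeta=(b,v)\in\R^n\times\R^m$ we have $|\zeta|_{H_t}^2=|b|^2+|(Y_t^{1/2}b,v)|_{M_t}^2$, so $H_t\succ0$. By (\ref{ls1}),
\begin{equation}\label{propagate}
E_{Y_{t+1}}(y')=\min\{|\zeta|_{H_t}^2:F_tD_t\zeta=y'\}
=\min\{E_{Y_t}(y)+|(y,v)|_{M_t}^2:F_t(y,v)=y'\}.
\end{equation}
Thus, in the undisturbed system, $E_{Y_t}(y)$ is the least cost of \textit{reaching} $y$ at time $t$ under the flattest costs $|\cdot|_{M_j}^2$. Likewise, $|y|_{P_t}^2$ is the least cost of \textit{continuing} from $y$ under the steepest costs $|\cdot|_{L_j}^2$. The number $\rho(P_tY_t)$ is the largest possible ratio of the second quantity to the first.

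The idea of the construction is as follows. If we knew the current state and action of the offline controller, we could imitate it and correct our error by linear feedback. By (\ref{key}) and (\ref{P-rec}), an error $e$ would then be paid for by the potential $|e|_{P_t}^2/\lambda$. We do not know them, so we need one action which works against all candidates at once. Lemma \ref{lem-minimax} supplies such an action if the potential minus the offline cost is concave in the candidate. The condition $\lambda\ge\rho(P_{t+1}Y_{t+1})$ guarantees this concavity.

\subsection{Finite-horizon competitive control}

The controller has a parameter $\lambda>0$ and an internal state $\nu_t\in\R^n$, with $\nu_0=0$. For $\zeta=(b,v)$ define
\begin{align*}
z_t(\zeta)&=(\nu_t+Y_t^{1/2}b,\ v),\\
G_t(\zeta)&=|b|^2+\ell_t(z_t(\zeta)),\\
N_t(u,\zeta)&=\frac{\ell_t(x_t,u)}{1+\lambda}+\frac{1}{\lambda}\big|F_t(x_t,u)-F_tz_t(\zeta)\big|_{P_{t+1}}^2.
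\end{align*}
At time $t$ the controller takes three steps.
\begin{enumerate}
\item It plays the minimizer $u_t$ of $u\mapsto\sup_\zeta[N_t(u,\zeta)-G_t(\zeta)]$. Let $\sigma_t$ be the minimum value.
\item It chooses $\hat\zeta_t\in\R^{n+m}$ and $c_t\in\R$ such that
\begin{equation}\label{sandwich}
N_t(u_t,\zeta)-\sigma_t\ \le\ c_t+|\zeta-\hat\zeta_t|_{H_t}^2\ \le\ G_t(\zeta)\qquad\text{for all }\zeta.
\end{equation}
\item On observing $w_t$, it sets $\nu_{t+1}=F_tz_t(\hat\zeta_t)+w_t$.
\end{enumerate}

\begin{theorem}[Finite-horizon competitive control]\label{thm-fh}
The optimal competitive ratio in Problem \ref{prob} is $1+\lambda_\star$, where
$$\lambda_\star=\max_{1\le t\le T}\rho(P_tY_t).$$
More precisely:
\begin{enumerate}
\item[(i)] For every positive $\lambda\ge\lambda_\star$, the controller above is well defined and satisfies $ALG\le(1+\lambda)OPT$ on every instance. If $\lambda_\star=0$, its actions do not depend on $\lambda$ and $ALG=OPT$.
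\item[(ii)] If $\lambda_\star>0$, then for every online controller, deterministic or randomized, there is an instance with $ALG\ge(1+\lambda_\star)OPT>0$. This instance has one nonzero disturbance, and each $\ell_t$ is either $|\cdot|_{M_t}^2$ or $|\cdot|_{L_t}^2$.
\end{enumerate}
\end{theorem}

Step 1 is a convex-concave problem in $n+2m$ variables, whatever the horizon. If $\lambda>\lambda_\star$, the function $N_t(u_t,\cdot)-G_t$ is strongly concave and so has a maximizer $\zeta^\circ$. All three functions in (\ref{sandwich}) agree there, so Step 2 reduces to the formula $\hat\zeta_t=\zeta^\circ-\frac12H_t^{-1}\nabla_\zeta N_t(u_t,\zeta^\circ)$.

The lower bound holds even if the costs are announced in advance. The proof also gives a version with $w=0$ and translated costs revealed online. Hence the answer to Problem \ref{prob} does not change if the disturbance enters through a matrix $B_{w,t}$, as it does in \cite{goel2021competitive}.

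For separable costs, take $M_t=\diag(Q_t^-,R_t^-)$ and $L_t=\diag(Q_t^+,R_t^+)$. Then (\ref{P-rec}) and (\ref{Y-rec}) become the usual recursions of the LQ regulator and the Kalman filter:
\begin{align}
P_t&=Q_t^++A_t^*P_{t+1}A_t-A_t^*P_{t+1}B_t(R_t^++B_t^*P_{t+1}B_t)^{-1}B_t^*P_{t+1}A_t,\label{P-sep}\\
Y_{t+1}&=A_tZ_tA_t^*+B_t(R_t^-)^{-1}B_t^*,\qquad Z_t=Y_t(I+Q_t^-Y_t)^{-1}.\label{Y-sep}
\end{align}

\begin{corollary}[Separable costs]\label{cor-sep}
For separable costs, the optimal competitive ratios of strictly causal and of causal controllers are, respectively,
$$1+\max_{1\le t\le T}\rho(P_tY_t)\qquad\text{and}\qquad1+\max_{1\le t\le T}\rho\big((P_t-Q_t^+)Z_t\big).$$
Both are attained. With $Q_t^\pm=Q_t$ and $R_t^\pm=R_t$, these are also the optimal ratios for the fixed costs $|x|_{Q_t}^2+|u|_{R_t}^2$.
\end{corollary}

Theorem \ref{thm-fh} and Corollary \ref{cor-sep} are proved in the appendix.

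\subsection{Infinite-horizon competitive control}

Now let the costs be separable, let $A,B,Q^\pm,R^\pm$ be constant, and sum the costs over all $t\ge0$. The functions $f_t$ and $g_t$ may still change at every step.

\begin{theorem}[Infinite-horizon competitive control]\label{thm-ih}
Suppose that $(A,B)$ is stabilizable and $(A,(Q^-)^{1/2})$ is detectable. Let $P$ and $Y$ be the positive semidefinite fixed points of (\ref{P-sep}) and (\ref{Y-sep}), and let $Z=Y(I+Q^-Y)^{-1}$. The optimal competitive ratios of strictly causal and of causal controllers are, respectively,
$$1+\rho(PY)\qquad\text{and}\qquad1+\rho\big((P-Q^+)Z\big).$$
Both are attained by time-invariant versions of the controller of Theorem \ref{thm-fh}.
\end{theorem}

The proof is given in the appendix.

\subsection{Competitive control with preview}

We first consider quadratic costs. For $s\le r$, let $Y_{r|s}$ be the value at time $r$ of the recursion (\ref{Y-rec}) started from zero at time $s$, and put
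$$\Gamma_{r|s}=I+P_r^{1/2}Y_{r|s}P_r^{1/2}.$$

\begin{theorem}[Preview with quadratic costs]\label{thm-lq-preview}
Let $M_t=L_t$ and fix the costs $\ell_t=|\cdot|_{L_t}^2$. Suppose that the controller knows $w_j$ for all $j\le t+k-1$ when it chooses $u_t$, where $0\le k\le T$. The optimal competitive ratio is
$$\max_{k\le r\le T}\rho\big(\Gamma_{r|0}\,\Gamma_{r|r-k}^{-1}\big).$$
\end{theorem}

Preview is harder to use when the costs are not quadratic. Inside the preview window the online and offline trajectories visit different points, at which the same function may have very different curvature. This can destroy the concavity that Lemma \ref{lem-minimax} requires. We overcome the difficulty for the system and cost
\begin{equation}\label{soco}
x_{t+1}=ax_t+u_t+w_t,\qquad\sum_{t=0}^{T-1}\big(|u_t|^2+f_{t+1}(x_{t+1})\big),
\end{equation}
where $x_t\in\R^n$, $x_0=0$, and $a>0$ is a scalar. We assume only that $f_t:\R^n\to[0,\infty)$ and that $f_t-\mu|\cdot|^2$ is convex, for a known $\mu>0$. Let $\beta\in(0,1)$ solve $a(\beta+\beta^{-1})=1+a^2+\mu$, and put
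$$\varphi_j=\beta^{-j}-\beta^j,\qquad\pi_j=1-a\varphi_{j-1}/\varphi_j.$$

\begin{theorem}[Preview with convex costs]\label{thm-convex-preview}
In (\ref{soco}), suppose that the controller knows $w_j$ and $f_{j+1}$ for all $j\le t+k-1$ when it chooses $u_t$, where $1\le k\le T$. The optimal competitive ratio is $\pi_k/\pi_T$, and a deterministic controller attains it. As $T\to\infty$, this ratio increases to $\pi_k/(1-a\beta)$, which for $a=1$ equals
$$\frac{1+\beta^{2k-1}}{1-\beta^{2k}}.$$
\end{theorem}

The controller makes a plan for each preview window and plays a weighted average of overlapping plans. Convexity of the costs then takes the place of the upper curvature bound. Both theorems are proved in the appendix.

\section{Examples}

\subsection{Proportional curvature bounds}

Suppose that $L_t=\kappa M_t$ with $\kappa\ge1$, and let $C_0$ be the optimal ratio for the known quadratic costs $|\cdot|_{M_t}^2$. Passing from $M_t$ to $\kappa M_t$ in (\ref{P-rec}) multiplies $P_t$ by $\kappa$, while $Y_t$ is unchanged. In every linear system, the optimal ratio for convex costs is therefore exactly $1+\kappa(C_0-1)$.

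\subsection{The integrator}

Take $A=B=R^\pm=I$, $Q^-=\mu I$ and $Q^+=\bar\mu I$, with $0<\mu\le\bar\mu$. With a causal controller, this is SOCO with both lower and upper curvature bounds. Put $p(q)=\frac12(\sqrt{q^2+4q}-q)$. Solving the scalar Riccati equations gives $P-Q^+=p(\bar\mu)I$ and $Z=(p(\mu)/\mu)I$. By Theorem \ref{thm-ih}, the optimal causal ratio is
$$1+\frac{p(\mu)\,p(\bar\mu)}{\mu}.$$
At $\bar\mu=\mu$ this is the LQ value $2-p(\mu)$. As $\bar\mu\to\infty$ it tends to $\frac12(1+\sqrt{1+4/\mu})$, the value found in \cite{goel2019beyond}. The optimal ratios of \cite{goel2021competitive} and \cite{goel2019beyond} are thus the two ends of one formula.

To see the effect of preview, take $\mu=1/2$, so that $\beta=1/2$, and let $T\to\infty$. For the known cost $\mu|x|^2$, Theorem \ref{thm-lq-preview} gives the ratio $1+2/4^k$. For arbitrary costs with at least this curvature, Theorem \ref{thm-convex-preview} gives $1+3/(4^k-1)$. The latter equals $2$, $6/5$ and $22/21$ for $k=1,2,3$.

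\section{Conclusion}

We have found the optimal competitive ratio for linear systems with adversarial convex costs, over both finite and infinite horizons. The lower curvature bounds enter only through a filtering recursion and the upper bounds only through a control recursion. The controller rests on a minimax argument and uses no spectral factorization.

Two questions remain open. Our results on preview cover quadratic costs in general systems and convex costs in the system (\ref{soco}), but we do not know the exact ratio for convex costs with preview in general systems. We have also assumed that the dynamics are known in advance, and it would be interesting to find the optimal ratio when $A_t$ and $B_t$ are revealed online.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem-minimax}}

\begin{proof}
The sets $K_\zeta=\{u:\Phi(u,\zeta)\le c\}$ are nonempty and compact. Let $\mathcal Z$ be the convex hull of finitely many points $\zeta_i$. The convex functions $\Phi(\cdot,\zeta)-\epsilon|\cdot|^2$, $\zeta\in\mathcal Z$, are bounded in absolute value on the unit ball by a common constant $b$. By convexity they are at least $-b-2b|u|$ everywhere. Hence one closed ball $\mathcal U$ contains $K_\zeta$ for all $\zeta\in\mathcal Z$. The minimax theorem for continuous convex-concave functions on compact convex sets \cite{sion1958} gives
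$$\min_{u\in\mathcal U}\max_{\zeta\in\mathcal Z}\Phi=\max_{\zeta\in\mathcal Z}\min_{u\in\mathcal U}\Phi\le c.$$
So the sets $K_{\zeta_i}$ have a common point, and by compactness so do all the sets $K_\zeta$. The function $\sup_\zeta\Phi(\cdot,\zeta)$ is at most $c$ at that point. It is lower semicontinuous and strongly convex, so it has a unique minimizer.
\end{proof}

\subsection{Proof of Theorem \ref{thm-fh}}

\begin{proof}[Proof of (i)]
Write $ALG_t=\sum_{j<t}\ell_j(x_j,u_j)$ and $\bar c_t=\sum_{j<t}c_j$, and define
$$W_t(y)=\bar c_t+E_{Y_t}(y-\nu_t).$$
We prove by induction that the controller is well defined up to time $t$ and that
\begin{align}
\frac{ALG_t}{1+\lambda}+\frac{|x_t-y|_{P_t}^2}{\lambda}&\le W_t(y)&&\text{for all }y\in\R^n,\label{inv1}\\
W_t(y_t)&\le\sum_{j<t}\ell_j(y_j,v_j)&&\text{for every trajectory $(y_j,v_j)$ of (\ref{dynamics})}.\label{inv2}
\end{align}
At $t=T$ these inequalities give $ALG\le(1+\lambda)OPT$. At $t=0$ they hold because $W_0$ is zero at the origin and $+\infty$ elsewhere. Assume that they hold at time $t$.

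\textit{Concavity.} The function $G_t-|\cdot|_{H_t}^2$ is convex, since it differs from $(\ell_t-|\cdot|_{M_t}^2)\circ z_t$ by an affine function. The function $N_t(u,\cdot)$ is quadratic, and its second-order part has matrix $\lambda^{-1}D_tF_t^*P_{t+1}F_tD_t$. We have
$$\rho\big(H_t^{-1/2}D_tF_t^*P_{t+1}F_tD_tH_t^{-1/2}\big)=\rho(P_{t+1}Y_{t+1})\le\lambda.$$
Hence $N_t(u,\cdot)-|\cdot|_{H_t}^2$ is concave. It follows that $\Phi(u,\zeta)=N_t(u,\zeta)-G_t(\zeta)$ is concave in $\zeta$. It is also continuous, and it is strongly convex in $u$, uniformly in $\zeta$, because the lower right block of $M_t$ is positive definite.

\textit{The action.} Fix $\zeta=(b,v)$, and put $y=\nu_t+Y_t^{1/2}b$ and $e=x_t-y$. Let $\delta$ attain the minimum in (\ref{P-rec}) and take $u=v+\delta$, so that $(x_t,u)-z_t(\zeta)=(e,\delta)$. By (\ref{key}),
$$\Phi(u,\zeta)\le\frac{|(e,\delta)|_{L_t}^2+|F_t(e,\delta)|_{P_{t+1}}^2}{\lambda}-|b|^2
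=\frac{|e|_{P_t}^2}{\lambda}-|b|^2\le\bar c_t-\frac{ALG_t}{1+\lambda}.$$
The last step uses (\ref{inv1}) and $W_t(y)\le\bar c_t+|b|^2$. The final bound does not depend on $\zeta$. By Lemma \ref{lem-minimax}, the action $u_t$ exists and
\begin{equation}\label{sigma}
\sigma_t\le\bar c_t-\frac{ALG_t}{1+\lambda}.
\end{equation}

\textit{The update.} By the definition of $\sigma_t$, the concave function $N_t(u_t,\cdot)-\sigma_t-|\cdot|_{H_t}^2$ lies below the convex function $G_t-|\cdot|_{H_t}^2$. The sandwich theorem gives an affine function between them. Adding $|\cdot|_{H_t}^2$ and completing the square yields $c_t$ and $\hat\zeta_t$ satisfying (\ref{sandwich}). Since $F_tz_t(\zeta)+w_t-\nu_{t+1}=F_tD_t(\zeta-\hat\zeta_t)$, equation (\ref{propagate}) gives
\begin{equation}\label{W-next}
W_{t+1}(y')=\min\big\{\bar c_{t+1}+|\zeta-\hat\zeta_t|_{H_t}^2:F_tz_t(\zeta)+w_t=y'\big\}.
\end{equation}

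\textit{The invariants.} Let $\zeta$ be feasible in (\ref{W-next}). By (\ref{sigma}) and the first inequality in (\ref{sandwich}),
$$\frac{ALG_{t+1}}{1+\lambda}+\frac{|x_{t+1}-y'|_{P_{t+1}}^2}{\lambda}
=\frac{ALG_t}{1+\lambda}+N_t(u_t,\zeta)\le\bar c_{t+1}+|\zeta-\hat\zeta_t|_{H_t}^2.$$
Minimizing over $\zeta$ proves (\ref{inv1}) at time $t+1$; if no $\zeta$ is feasible, then $W_{t+1}(y')=+\infty$.

Next take any trajectory $(y_j,v_j)$. By (\ref{inv2}), $W_t(y_t)$ is finite, so there is a $b$ with $y_t=\nu_t+Y_t^{1/2}b$ and $W_t(y_t)=\bar c_t+|b|^2$. Use $\zeta=(b,v_t)$ in (\ref{W-next}) and apply the second inequality in (\ref{sandwich}). This gives
$$W_{t+1}(y_{t+1})\le\bar c_t+G_t(\zeta)=W_t(y_t)+\ell_t(y_t,v_t),$$
which proves (\ref{inv2}) at time $t+1$.

Finally, suppose $\lambda_\star=0$. Then $P_{t+1}^{1/2}F_tD_t=0$. Applying (\ref{inv2}) to the controller's own trajectory shows that $x_t-\nu_t$ is in the range of $Y_t^{1/2}$, so $(x_t,u)-z_t(\zeta)$ is always in the range of $D_t$. The second term of $N_t$ therefore vanishes, and $u_t$ minimizes $\ell_t(x_t,\cdot)$ for every $\lambda>0$. Letting $\lambda\to0$ gives $ALG=OPT$.
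\end{proof}

\begin{proof}[Proof of (ii)]
Choose $s$ with $\rho(P_sY_s)=\lambda_\star$, and let $\eta$ be an eigenvector of $P_s^{1/2}Y_sP_s^{1/2}$ with eigenvalue $\lambda_\star$. Since $\lambda_\star>0$, we can write $\eta=P_s^{1/2}\omega$. Consider the two instances
$$\ell_j=|\cdot|_{M_j}^2\ \ (j<s),\qquad\ell_j=|\cdot|_{L_j}^2\ \ (j\ge s),\qquad w_{s-1}=\pm\omega,$$
in which all other disturbances are zero. By (\ref{ls2}), both have
$$OPT=\min_y\big\{E_{Y_s}(y)+|y\pm\omega|_{P_s}^2\big\}=\frac{|\eta|^2}{1+\lambda_\star}.$$
Fix the controller's random seed. Its actions $u_0,\dots,u_{s-1}$ do not depend on the sign, so $x_s=\bar x\pm\omega$ for some $\bar x$ which does not depend on the sign. Its cost from time $s$ on is at least $|\bar x\pm\omega|_{P_s}^2$. The average of this quantity over the two signs is $|\bar x|_{P_s}^2+|\eta|^2\ge|\eta|^2$. Taking the expectation over the seed, we see that one of the two instances has $ALG\ge|\eta|^2=(1+\lambda_\star)OPT$.

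The same computation applies with $w=0$ and $\ell_j(x,u)=|(x\pm A_{j-1}\cdots A_s\omega,\,u)|_{L_j}^2$ for $j\ge s$, since the sign is again first revealed at time $s$.
\end{proof}

\subsection{Proof of Corollary \ref{cor-sep}}

\begin{proof}
The strictly causal case follows from Theorem \ref{thm-fh}, because the instances in part (ii) are separable. For the causal case, regroup the costs as
$$\ell_t'(x,u)=g_t(u)+f_{t+1}(A_tx+B_tu+w_t).$$
A causal controller knows $\ell_t'$ at time $t$. This function has lower and upper bounds $\diag(0,R_t^\pm)+F_t^*Q_{t+1}^\pm F_t$. The total cost is $\sum_t\ell_t'$ plus the constant $f_0(0)\ge0$, and adding this constant to both $ALG$ and $OPT$ preserves any competitive guarantee.

Let $P_t'$ and $Y_t'$ solve (\ref{P-rec}) and (\ref{Y-rec}) for the new bounds. Backward induction gives $P_t'=P_t-Q_t^+$. The least cost of reaching $y$ at time $t$ now includes the state cost at time $t$, so
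$$E_{Y_t'}(y)=E_{Y_t}(y)+|y|_{Q_t^-}^2=\min\big\{b^*(I+Y_t^{1/2}Q_t^-Y_t^{1/2})b:Y_t^{1/2}b=y\big\}=E_{Z_t}(y).$$
Hence $Y_t'=Z_t$, and Theorem \ref{thm-fh}(i) gives the upper bound.

For the lower bound we may assume that the claimed ratio exceeds $1$. Choose $s$ and $\omega$ as in the proof of part (ii), using $P_s'$ and $Y_s'$. Let $g_j$ and $f_{j+1}$ be the lower quadratics for $j<s$ and the upper quadratics for $j\ge s$, and let $f_0=|\cdot|_{Q_0^-}^2$. Let the only nonzero disturbance be $w_s=\pm A_s\omega$. A causal controller chooses $u_0,\dots,u_{s-1}$ without seeing the sign. The sum $\sum_{j\ge s}\ell_j'$ equals that of the undisturbed system started from $x_s\pm\omega$. The computation in part (ii) therefore applies unchanged.

When $Q_t^\pm=Q_t$ and $R_t^\pm=R_t$, all of these instances use the fixed quadratic costs, which proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm-ih}}

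\begin{proof}
Since $Q^+\succeq Q^-$, the pair $(A,(Q^+)^{1/2})$ is also detectable. We use the standard fact that, under stabilizability and detectability, each of the Riccati recursions (\ref{P-sep}) and (\ref{Y-sep}) has a unique positive semidefinite fixed point and converges to it when started from zero \cite{kailath2000linear}.

Run the controller with $P_t\equiv P$, $Y_t\equiv Y$, $\nu_0=0$ and $\lambda=\rho(PY)$. If $\rho(PY)=0$, use any $\lambda>0$ and conclude as in the case $\lambda_\star=0$ above. Now $W_0=E_Y$. Inequality (\ref{inv2}) holds at $t=0$ because $W_0(0)=0$. Inequality (\ref{inv1}) holds at $t=0$ because $|Y^{1/2}b|_P^2\le\lambda|b|^2$ for all $b$. The induction step in Theorem \ref{thm-fh} used only the recursions (\ref{P-rec}) and (\ref{Y-rec}), and not their boundary values. Hence
$$ALG_t\le(1+\lambda)\sum_{j<t}\ell_j(y_j,v_j)$$
for every $t$ and every trajectory. Letting $t\to\infty$ proves the upper bound.

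For the lower bound, consider the undisturbed system with the upper quadratic costs, started from $x$. Every control sequence costs at least $|x|_P^2$, because the optimal finite-horizon costs converge to this value. The feedback which attains the minimum in (\ref{P-rec}) with $P_t\equiv P$ costs at most $|x|_P^2$, by telescoping. The proof of Theorem \ref{thm-fh}(ii) thus applies at any time $s$ with $P$ in place of $P_s$. It gives the lower bound $1+\rho(PY_s)$, where $Y_s$ is the recursion started from zero. Now let $s\to\infty$.

For causal controllers, apply the same arguments to the regrouped costs and the instances in the proof of Corollary \ref{cor-sep}. The regrouped recursions converge to $P-Q^+$ and $Z$, and these limits are fixed points by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{thm-lq-preview}}

\begin{proof}
Let $C$ be the claimed ratio. We have $C\ge1$ because $P_T=0$.

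\textit{Upper bound.} Fix $\lambda>0$ with $1+\lambda\ge C$. For a control sequence $u$, let $x_r(u)$ be the state at time $r$, and let $J_r(u)$ be the cost of stages $0,\dots,r-1$. For $0\le s\le T-k$ and $r=s+k$, define
$$\Psi_s(u_0,\dots,u_{s-1};v)=\min_{u_s,\dots,u_{r-1}}\left\{\frac{J_r(u)}{1+\lambda}+\frac{|x_r(u)-x_r(v)|_{P_r}^2}{\lambda}\right\}-J_r(v).$$
The difference $x_r(u)-x_r(v)$ does not depend on $w$. So $\Psi_s$ involves only $w_0,\dots,w_{r-2}$, which are known when $u_{s-1}$ is chosen. We show that the controller can maintain $\Psi_s\le0$ for all $v$. For $s=0$ this follows by taking $u=v$.

Suppose that $\Psi_{s-1}\le0$ for all $v$. Given $v$, take the controls $u_{s-1},\dots,u_{r-2}$ which attain the minimum in $\Psi_{s-1}$. Append $u_{r-1}=v_{r-1}+\delta$, where $\delta$ attains the minimum in (\ref{P-rec}) for $e=x_{r-1}(u)-x_{r-1}(v)$. By (\ref{key}),
$$\min_{u_{s-1}}\Psi_s\le\Psi_{s-1}\le0.$$
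It remains to check the other hypotheses of Lemma \ref{lem-minimax}. The Hessian of $J_r$ in $(u_0,\dots,u_{r-1})$ is positive definite: when $w=0$, the first nonzero control is applied at the zero state and has positive cost. Hence $\Psi_s$ is a quadratic form in $(u_0,\dots,u_{s-1},v,w)$ which is strongly convex in $u_{s-1}$.

The second-order part of $\Psi_s$ in $v$ is obtained by setting the other variables to zero. By (\ref{ls2}), it equals
$$\eta^*\Xi^{-1}\eta-J_r(v),\qquad\eta=P_r^{1/2}x_r(v),\qquad\Xi=(1+\lambda)\Gamma_{r|s}-I.$$
With $w=0$ we can write $x_r(v)=Y_r^{1/2}b$ with $|b|^2\le J_r(v)$. Put $G=P_r^{1/2}Y_r^{1/2}$. The choice of $\lambda$ gives $\Xi\succeq\Gamma_{r|0}-I=GG^*$, so $\eta^*\Xi^{-1}\eta=b^*G^*\Xi^{-1}Gb\le|b|^2$. Thus $\Psi_s$ is concave in $v$, and Lemma \ref{lem-minimax} provides the required $u_{s-1}$.

At $s=T-k$ the controller plays the remaining actions which attain the minimum in $\Psi_s$. This gives $ALG\le(1+\lambda)OPT$.

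\textit{Lower bound.} Assume $C>1$, let $r$ attain the maximum, and put $s=r-k$. Let the only nonzero disturbance be $w_{r-1}=\pm\omega$, and put $\eta=P_r^{1/2}\omega$. By (\ref{ls2}), $OPT=\eta^*\Gamma_{r|0}^{-1}\eta$. For a fixed seed, the actions $\bar u=(u_0,\dots,u_{s-1})$ do not depend on the sign. The least total cost given these actions is $q(\bar u,\pm\omega)$ for a positive semidefinite quadratic form $q$. Its average over the two signs is at least $q(0,\omega)=\eta^*\Gamma_{r|s}^{-1}\eta$.

The maximum of $\eta^*\Gamma_{r|s}^{-1}\eta/\eta^*\Gamma_{r|0}^{-1}\eta$ over nonzero $\eta\in\R^n$ is $C$. Both matrices preserve the range of $P_r$ and act as the identity on its kernel. Since $C>1$, the maximum is attained in the range of $P_r$, and hence by some $\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-convex-preview}}

\begin{proof}
We begin with some identities. For $j\ge1$ let $\psi_j=\beta^j/\varphi_j$, which decreases strictly to zero. Direct expansion gives
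\begin{equation}\label{phi-psi}
\varphi_{j-s}/\varphi_j=\varphi_s(\psi_s-\psi_j),\qquad1\le s\le j.
\end{equation}
Taking $s=1$ shows that $\pi_j$ decreases to $1-a\beta$. This limit is positive, because $\beta$ is the smaller root of $az^2-(1+a^2+\mu)z+a$ and this polynomial is negative at $z=1/a$. For $a=1$ we have $\pi_k=(1-\beta)(1+\beta^{2k-1})/(1-\beta^{2k})$. The claims about $T\to\infty$ follow. Put $C=\pi_k/\pi_T\ge1$.

Let $\Lambda_r\succeq0$ be the $r\times r$ matrix of the quadratic form
$$\sum_{j=1}^r(y_j-ay_{j-1})^2+\mu\sum_{j=1}^{r-1}y_j^2,\qquad y_0=0.$$
It is tridiagonal, with entries $-a$ next to the diagonal. Its diagonal entries are $1+a^2+\mu$, except for the last, which is $1$. Let $e_r$ be the last coordinate vector. Since $\varphi_0=0$ and $a(\varphi_{j-1}+\varphi_{j+1})=(1+a^2+\mu)\varphi_j$, the positive vector $\xi=(\varphi_j/\varphi_r)_{j=1}^r$ satisfies
\begin{equation}\label{harmonic}
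\Lambda_r\xi=\pi_re_r.
\end{equation}
In particular, the minimum of the form subject to $y_r=1$ is $\pi_r$.

\textit{Lower bound.} Take $w=0$, $f_j=\mu|\cdot|^2$ for $j<T$, and $f_T(x)=K|x\pm\omega|^2$, where $K\ge\mu$ and $|\omega|=1$. Then $OPT=(\pi_T^{-1}+K^{-1})^{-1}$. The states $x_1,\dots,x_{T-k}$ are chosen before the sign is seen. As in the preceding proof, the controller's cost averaged over the two signs is at least the optimal cost subject to $x_1=\dots=x_{T-k}=0$. This cost is $(\pi_k^{-1}+K^{-1})^{-1}$. Letting $K\to\infty$ shows that no controller has ratio below $C$.

\textit{Upper bound: reduction.} Subtract from the state its response to $w$, and translate each $f_j$ accordingly. The translation is known whenever $f_j$ is, so we may assume $w=0$. In round $s=1,\dots,T$ the controller then chooses $x_s$ directly, knowing $f_j$ for $j\le s+k-1$. Let $\bar x_j$ minimize $f_j$ and write
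$$f_j(x)=\mu|x-\bar x_j|^2+h_j(x).$$
The function $h_j$ is convex, and strong convexity gives $h_j\ge f_j(\bar x_j)\ge0$.

\textit{Weights.} Put $S=T-k+1$. For $1\le j\le T$, let $\theta_j^0=1$ and $\theta_j^S=0$. For $1\le s<S$, let
$$\theta_j^s=\begin{cases}0,&j\le s,\\[1mm]\dfrac{\psi_s-\psi_j}{\psi_s-\psi_{s+k}},&s<j<s+k,\\[3mm]1,&j\ge s+k.\end{cases}$$
These numbers lie in $[0,1]$. They are nonincreasing in $s$, because in the middle case $\psi_s-\psi_j$ decreases with $s$ while $\psi_j-\psi_{s+k}$ increases. The differences $d_j^s=\theta_j^{s-1}-\theta_j^s$ are therefore nonnegative. They satisfy $\sum_{s=1}^Sd_j^s=1$, and they vanish unless $s\le j\le s+k-1$.

We claim that, for $1\le s<S$, $r=s+k$ and $\Theta=\diag(\theta_1^s,\dots,\theta_r^s)$,
\begin{equation}\label{multiplier}
\Theta\Lambda_r\Theta\preceq C\Lambda_r.
\end{equation}
By (\ref{phi-psi}), $(\Theta\xi)_j=\varphi_{j-s}/\varphi_k$ for $s\le j\le r$. So $(\Lambda_r\Theta\xi)_j$ is zero for $s<j<r$ and equals $\pi_k$ for $j=r$. Hence $\Theta\Lambda_r\Theta\xi=\pi_ke_r$. By (\ref{harmonic}), the symmetric tridiagonal matrix $\Omega=(\pi_k/\pi_r)\Lambda_r-\Theta\Lambda_r\Theta$ satisfies $\Omega\xi=0$. Moreover,
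$$\Omega_{j,j+1}=-a\big(\pi_k/\pi_r-\theta_j^s\theta_{j+1}^s\big)\le0.$$
Using $\Omega\xi=0$ to eliminate the diagonal entries, we obtain
$$y^*\Omega y=\sum_{j=1}^{r-1}(-\Omega_{j,j+1})\,\xi_j\xi_{j+1}\left(\frac{y_j}{\xi_j}-\frac{y_{j+1}}{\xi_{j+1}}\right)^2\ge0.$$
Since $\pi_k/\pi_r\le C$, this proves (\ref{multiplier}).

\textit{The controller.} In round $s\le S$ the controller chooses a plan $p^s$, consisting of a point $p_j^s\in\R^n$ for each $j$ with $d_j^s>0$. It plays the states
$$x_j=\sum_id_j^ip_j^i.$$
The state $x_j$ depends only on plans made in rounds $i\le j$, as required. For a comparison trajectory $y=(y_1,\dots,y_T)$ with $y_0=0$, and for $0\le s\le S$, define
\begin{align*}
X_j^s(y)&=\sum_{i\le s}d_j^ip_j^i+\theta_j^sy_j,\\
V_s(y)&=\sum_{j=1}^{\min(s+k,T)}|y_j-ay_{j-1}|^2+\mu\sum_{j=1}^{s+k-1}|y_j-\bar x_j|^2,\\
\Psi_s(y)&=V_s(X^s(y))-CV_s(y)+\sum_{j=1}^{s+k-1}\Big[\sum_{i\le s}d_j^ih_j(p_j^i)-(C-\theta_j^s)h_j(y_j)\Big].
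\end{align*}
The function $\Psi_s$ involves only costs known in round $s$. We choose $p^s$ so that $\Psi_s(y)\le0$ for all $y$. This holds for $s=0$, since $X^0(y)=y$, $C\ge1$ and $h_j\ge0$.

Suppose it holds for $s-1$. Given $y$, try the plan $p_j^s=y_j$. Then $X^s(y)=X^{s-1}(y)$, and every term of $\Psi_{s-1}(y)$ reappears unchanged in $\Psi_s(y)$. The additional terms involve only indices $j\ge s+k-1$, for which $\theta_j^{s-1}=1$ and $X_j^{s-1}(y)=y_j$. Their sum is $1-C$ times a nonnegative number. Hence
$$\min_{p^s}\Psi_s(y)\le\Psi_{s-1}(y)\le0\qquad\text{for every }y.$$

The function $\Psi_s$ is continuous and convex in $p^s$, and the terms $\mu|X_j^s(y)-\bar x_j|^2$ make it strongly convex in $p^s$, uniformly in $y$. It is also concave in $y$. Indeed, the terms $-(C-\theta_j^s)h_j(y_j)$ are concave. For $s<S$, the remaining part is quadratic in $y$ with second-order part $(\Theta\Lambda_r\Theta-C\Lambda_r)\otimes I_n$, which is negative semidefinite by (\ref{multiplier}). For $s=S$, the remaining part is a constant minus $CV_S(y)$. Lemma \ref{lem-minimax} therefore provides the required plan.

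Finally, $X^S(y)=x$, and Jensen's inequality gives $h_j(x_j)\le\sum_id_j^ih_j(p_j^i)$. So $\Psi_S(y)\le0$ implies
$$ALG=V_S(x)+\sum_{j=1}^Th_j(x_j)\le C\Big(V_S(y)+\sum_{j=1}^Th_j(y_j)\Big).$$
The expression in parentheses is the cost of $y$. Minimizing over $y$ gives $ALG\le C\cdot OPT$.
\end{proof}

\end{document}
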